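\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the local structure theorem for gradient almost Ricci solitons with harmonic Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this article, we give a short and self-contained proof that a gradient almost Ricci soliton with harmonic Weyl tensor has at most three distinct Ricci eigenvalues and that, near every regular point of its potential, it is a multiply warped product over an interval with at most two Einstein fibers. These statements are due to Borges, Hor\'acio and dos Santos. Our proof reads the eigenvalue bound from the poles of one identity along a single geodesic, and the product structure follows from the bound. The same identity gives a brief proof of their classification of the solitons with exactly two Ricci eigenvalues.
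\end{abstract}

\section{Introduction and main results}

A connected Riemannian manifold $(M^n,g)$ with two smooth functions $f$ and $\lambda$ is called a gradient almost Ricci soliton when
\begin{equation}\label{soliton}
\Ric+\nabla^2f=\lambda g.
\end{equation}
The notion comes from \cite{pigola}, and constant $\lambda$ gives the gradient Ricci solitons.

Gradient Ricci solitons with harmonic Weyl tensor were locally classified by Kim, first for $n=4$ \cite{kim1} and then in all dimensions \cite{kim3}; see also \cite{fega,li}. The main difficulty in \cite{kim3} is to bound the number of Ricci eigenvalues, which is done by computing connection coefficients in a specially constructed eigenframe. For almost solitons with harmonic Weyl tensor, Catino \cite{catino} obtained a warped product structure when also $W(\nabla f,\cdot,\cdot,\cdot)=0$, and Kim \cite{kim2} settled the case $n=4$. Arbitrary dimensions were treated by Borges, Hor\'acio and dos Santos \cite{BHS}.

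Our goal is a simpler proof of the main results of that paper, \cite[Theorems 1.1--1.3]{BHS}. The first concerns the eigenvalues of the Ricci tensor.

\begin{theorem}\label{thmA}
Let $(M^n,g,f,\lambda)$, $n\geq4$, be a gradient almost Ricci soliton with harmonic Weyl tensor. At every point of $M$, the Ricci tensor has at most three distinct eigenvalues. Every regular point of $f$ has a neighborhood $U$ on which $\nabla f$ is a Ricci eigenvector and $\Ric|_{(\nabla f)^\perp}$ has a constant number $k\leq2$ of distinct eigenvalues, with constant multiplicities. The number and multiplicities of the eigenvalues of the full Ricci tensor are locally constant on an open dense subset of $U$.
\end{theorem}

The second describes the metric. We count a factor with constant warping function as a fiber, so that the base is always an interval.

\begin{theorem}\label{thmB}
Under the same hypotheses, every regular point of $f$ has a neighborhood isometric to $I\times_{h_1}N_1^{n-1}$ or to $I\times_{h_1}N_1^{r_1}\times_{h_2}N_2^{r_2}$, where $I$ is an interval and $f,\lambda$ are functions on $I$. Each fiber satisfies $\Ric_{N_i}=\mu_ig_{N_i}$ for a constant $\mu_i$.
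\end{theorem}

The third is the classification when there are two eigenvalues.

\begin{theorem}\label{thmC}
Suppose, in addition, that the Ricci tensor has exactly two distinct eigenvalues at each point. Near any regular point of $f$, one of the following holds.
\begin{enumerate}
\item $M$ is isometric to $I\times_hN^{n-1}$, where $\Ric_N=\mu g_N$ for a constant $\mu$, and
\begin{equation}\label{onefiber}
\left(\frac{f'}{h}\right)'=\frac{\mu+(n-2)\big(hh''-(h')^2\big)}{h^3},\qquad \lambda=f''-(n-1)\frac{h''}{h}.
\end{equation}
\item $\lambda$ is a nonzero constant and $M$ is isometric to a Riemannian product $B\times N$, where $\Ric_B=0$, $\Ric_N=\lambda g_N$, and $f$ is a function on $B$ with $\nabla_B^2f=\lambda g_B$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{wording}
As in \cite[Subsection 3.2]{BHS}, the local statements concern regular points of $f$. One clause of \cite[Theorem 1.1]{BHS} needs a correction. It asserts that the number of eigenvalues of the full Ricci tensor is constant near \emph{every} regular point. Example \ref{crossing} shows that this is false, because the eigenvalue of $\nabla f$ may cross another one. The proof in \cite{BHS} considers only points of the open dense set where that number is locally constant. Theorem \ref{thmA} keeps the conclusion on this set and states what remains true at all regular points.
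\end{remark}

The approach of \cite{BHS} is to write $M$ as a multiply warped product with an unknown number of fibers, and then to bound this number by means of a quadratic polynomial. For both steps the reader is referred to the arguments of \cite{BHS2}, where $\lambda$ is constant. The revised version of \cite{BHS2} obtains the product structure under the hypothesis that the Ricci eigendistributions form a locally decomposable net, and removes that hypothesis by invoking Kim's bound \cite{kim3}.

We prove the bound first, without any decomposition. The Jacobi and Gauss equations turn \eqref{soliton} into an identity among solutions of a single equation $h''=qh$. If a level set of $f$ had three distinct principal curvatures, a fundamental pair of solutions would trace a conic, and $q$ would be constant. The solutions would then be entire functions, and their complex zeros give a contradiction. With at most two principal curvatures, the splitting is immediate. No moving frames, structure theory of Codazzi tensors \cite{derd} or analyticity of the soliton are needed, and no result of the papers above is assumed. In Theorem \ref{thmC}, a quadratic equation replaces the polynomial of degree twelve constructed in the appendix of \cite{BHS}.

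Several ingredients are known, although we prove them. Lemma \ref{radial} goes back to \cite{fega,caochen,kim1,kim2}, and Lemmas \ref{deform} and \ref{parallel} are classical (for the former see, for instance, \cite{HV}). The constancy of the principal curvatures, the common equation $h''=qh$ and the transport of eigenvectors along the normal flow appear in \cite{kim3} for constant $\lambda$. Hor\'acio \cite{horacio} evaluates an identity resembling \eqref{system} at complex roots of polynomial warping functions, for metrics that are assumed to be multiply warped products with zero radial Weyl curvature. The contribution of this article is to combine \eqref{system}, obtained with no product structure, with the argument of Proposition \ref{bound}.

The article is organized as follows. Section \ref{prelim} collects the preliminary lemmas. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{structure}, and Theorem \ref{thmC} in Section \ref{two}.

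\section{Preliminaries}\label{prelim}

We write $\Rm(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, denote the scalar curvature by $R$, and identify symmetric tensors with self-adjoint endomorphisms. Such a tensor $P$ is \emph{Codazzi} if $(\nabla_XP)Y=(\nabla_YP)X$. For $n\geq4$, the Weyl tensor is harmonic if and only if $A=\Ric-\frac{R}{2(n-1)}g$ is Codazzi \cite[Chapter 16]{besse}. Apart from this fact and the equations of Jacobi, Gauss and Codazzi, the only geometric result we quote is the local de Rham theorem: complementary orthogonal parallel distributions are locally tangent to the factors of a Riemannian product.

\subsection{Two facts about Codazzi tensors}

\begin{lemma}\label{deform}
Let $P$ be an invertible Codazzi tensor on $(\Sigma,g_0)$, and let $\tilde g=g_0(P\,\cdot,P\,\cdot)$. If $X,Y$ are $g_0$-orthonormal eigenvectors of $P$ at a point, with eigenvalues $\alpha,\beta$, then $\sec_{\tilde g}(X,Y)=\sec_{g_0}(X,Y)/(\alpha\beta)$.
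\end{lemma}

\begin{proof}
The connection $P^{-1}\circ\nabla\circ P$ preserves $\tilde g$, and it is torsion free because $P$ is Codazzi. Hence the curvature of $\tilde g$ is $\widetilde{\Rm}(X,Y)=P^{-1}\Rm(X,Y)P$, and $\tilde g(\widetilde{\Rm}(X,Y)Y,X)=\alpha\beta\sec_{g_0}(X,Y)$. Divide by $\tilde g(X,X)\tilde g(Y,Y)=\alpha^2\beta^2$.
\end{proof}

\begin{lemma}\label{parallel}
A Codazzi tensor $S$ whose eigenvalues are constant and take at most two values is parallel.
\end{lemma}

\begin{proof}
The form $\langle(\nabla_XS)Y,Z\rangle$ is symmetric in $X,Y,Z$. If $Y$ and $Z$ are sections of the eigendistribution of $\kappa$, it equals $\langle(\kappa-S)\nabla_XY,Z\rangle=0$. Among any three eigenvectors, two have the same eigenvalue, so the form vanishes.
\end{proof}

\subsection{The curvature in the direction of $\nabla f$}

From now on, $(M^n,g,f,\lambda)$ is as in Theorem \ref{thmA}, $p$ is a regular point of $f$, and $\nu=\nabla f/|\nabla f|$.

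\begin{lemma}\label{radial}
The point $p$ has a neighborhood $U=I\times\Sigma$, with $I$ an open interval, $\Sigma$ connected and $p\in\{0\}\times\Sigma$, on which $g=\mathrm ds^2+g_s$ and $\nu=\partial_s$. The functions $f$, $\lambda$ and $H=\operatorname{div}\nu$ depend only on $s$, and there is a smooth function $q(s)$ such that
\begin{equation}\label{curv}
\Rm(X,Y)\nu=q\big(\langle X,\nu\rangle Y-\langle Y,\nu\rangle X\big),\qquad \Ric(\nu)=-(n-1)q\,\nu,\qquad \lambda=f''-(n-1)q.
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=\lambda-\frac{R}{2(n-1)}$, so that $\nabla^2f=\phi g-A$. Since $A$ is Codazzi,
\[
\Rm(X,Y)\nabla f=X(\phi)Y-Y(\phi)X.
\]
Pairing with $\nabla f$ gives $\mathrm d\phi\wedge\mathrm df=0$. Thus $\mathrm d\phi=q\,\mathrm df$ near $p$ for a smooth function $q$. This gives the first formula in \eqref{curv}, whose trace is the second. By \eqref{soliton},
\begin{equation}\label{norm}
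\nabla|\nabla f|=\nabla_\nu\nabla f=\big(\lambda+(n-1)q\big)\nu.
\end{equation}
Hence $\mathrm df/|\nabla f|$ is closed, and locally $\nu=\nabla s$ with $s(p)=0$. The flow of $\nu$, starting from a small connected piece $\Sigma$ of $\{s=0\}$, provides $U$.

As $\mathrm df$ and $\mathrm d\phi$ are multiples of $\mathrm ds$, the functions $f$, $\phi$ and $q=\phi'/f'$ depend only on $s$. Now \eqref{norm} is the third formula in \eqref{curv}. It follows that $\lambda$ and $R=2(n-1)(\lambda-\phi)$ depend only on $s$. So does $H$, because $f''+f'H=\Delta f=n\lambda-R$.
\end{proof}

\section{Ricci eigenvalues and the local structure}\label{structure}

\subsection{The soliton equation along a normal geodesic}

Identify $\Sigma$ with $\{0\}\times\Sigma$, and let $SX=\nabla_X\nu$ be its shape operator. By \eqref{curv}, $\Rm(X,Y)\nu=0$ for $X,Y$ tangent to $\Sigma$, so $S$ is a Codazzi tensor on $(\Sigma,g_0)$. Let $u,v$ be the solutions of $h''=qh$ on $I$ with $u(0)=v'(0)=1$ and $u'(0)=v(0)=0$. For each $s\in I$,
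\[
P_s=u(s)\,\mathrm{Id}+v(s)S
\]
is also a Codazzi tensor on $(\Sigma,g_0)$.

\begin{lemma}\label{metric}
We have $g_s=g_0(P_s\,\cdot,P_s\,\cdot)$. The distinct eigenvalues $\kappa_1,\dots,\kappa_k$ of $S$ and their multiplicities $r_1,\dots,r_k$ are constant on $\Sigma$, and the functions $h_i=u+\kappa_iv$ are positive. On every slice $\{s\}\times\Sigma$, the Ricci tensor of $M$ acts on $D_i=\ker(S-\kappa_i)$ as multiplication by
\begin{equation}\label{eigen}
\lambda_i=\lambda-f'\xi_i,\qquad\text{where }\ \xi_i=h_i'/h_i.
\end{equation}
\end{lemma}

\begin{proof}
Extend $X\in T_x\Sigma$ along the geodesic $I\times\{x\}$ by the flow of $\nu$. The result is a Jacobi field $J\perp\nu$ with $J'=\nabla_J\nu$. In particular $J(0)=X$ and $J'(0)=SX$, and $J''=qJ$ by \eqref{curv}. So $J(s)$ is the parallel translate of $P_sX$. This proves the formula for $g_s$. It also shows that $P_s$ is invertible, hence positive definite by continuity, and that the shape operator of $\{s\}\times\Sigma$ is $P_s^{-1}P_s'$.

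Therefore $H=(\log\det P_s)'$. Since $H$ depends only on $s$ and $P_0=\mathrm{Id}$, the function $\det(u\,\mathrm{Id}+vS)$ depends only on $s$. The quotient $v/u$ takes all values near $0$, so the characteristic polynomial of $S$ is the same at all points of $\Sigma$. Finally, $\nabla_X\nabla f=f'P_s^{-1}P_s'X=f'\xi_iX$ for $X\in D_i$, which gives \eqref{eigen}.
\end{proof}

Since $uv'-u'v=1$, we have
\begin{equation}\label{wronski}
h_ih_j'-h_i'h_j=\kappa_j-\kappa_i.
\end{equation}
In particular, $\xi_1,\dots,\xi_k$ are pairwise distinct at every $s\in I$, and so are $\lambda_1,\dots,\lambda_k$.

Fix $x\in\Sigma$ and a $g_0$-orthonormal basis of $T_x\Sigma$ made of eigenvectors of $S$. If $e\in D_i$ and $\bar e\in D_j$ are different members of this basis, Lemma \ref{deform} and the Gauss equation give, at the point $(s,x)$,
\[
\sec_g(e,\bar e)=\frac{\sec_{g_0}(e,\bar e)-h_i'h_j'}{h_ih_j}.
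\]
Also $\sec_g(e,\nu)=-q$, so $\lambda_i=-q+\sum_{\bar e\neq e}\sec_g(e,\bar e)$, where the sum has $n-2$ terms. By \eqref{curv} and \eqref{eigen}, this says that $f''-f'\xi_i=\sum_{\bar e\neq e}\big(\sec_g(e,\bar e)+q\big)$. Let $K_j(e)$ be the sum of $\sec_{g_0}(e,\bar e)$ over the basis vectors $\bar e\neq e$ lying in $D_j$. Multiplying by $h_i$, we obtain
\begin{equation}\label{main}
f''h_i-f'h_i'=\sum_{j=1}^k\frac{K_j(e)+(r_j-\delta_{ij})(qh_ih_j-h_i'h_j')}{h_j}.
\end{equation}
Now take $x=p$ and sum over the basis vectors $e\in D_i$. The numbers $K_{ij}=\sum_{e\in D_i}K_j(e)$ are independent of $s$ and symmetric in $i,j$, and
\begin{equation}\label{system}
r_i(f''h_i-f'h_i')=\sum_{j=1}^k\frac{L_{ij}}{h_j},\qquad L_{ij}=L_{ji}=K_{ij}+r_i(r_j-\delta_{ij})(qh_ih_j-h_i'h_j').
\end{equation}

\subsection{There are at most two principal curvatures}

\begin{proposition}\label{bound}
The number $k$ is at most two.
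\end{proposition}

\begin{proof}
Suppose that $k\geq3$.

\medskip
\noindent\emph{Step 1: $q$ is constant.} Using $H=\sum_jr_j\xi_j$, we rewrite \eqref{system} as
\begin{equation}\label{linear}
\frac{(h_i')^2}{h_i}+\sum_{j=1}^k\frac{K_{ij}}{r_ih_j}=\big(f''-(n-2)q\big)h_i+(H-f')h_i'.
\end{equation}
Choose a set $T$ of three indices, say $T=\{1,2,3\}$, and put $(z_1,z_2,z_3)=(\kappa_3-\kappa_2,\ \kappa_1-\kappa_3,\ \kappa_2-\kappa_1)$. Then $\sum_{i\in T}z_ih_i=\sum_{i\in T}z_ih_i'=0$. By \eqref{wronski}, the $z_i$ are the cofactors of the last column of the matrix with rows $(h_i,\,h_i',\,(h_i')^2/h_i)=h_i(1,\xi_i,\xi_i^2)$. Vandermonde's formula gives
\[
\sum_{i\in T}z_i\frac{(h_i')^2}{h_i}=h_1h_2h_3\prod_{i<j\leq3}(\xi_j-\xi_i)=\frac{\prod_{i<j\leq3}(\kappa_j-\kappa_i)}{h_1h_2h_3},
\]
and the last numerator is a nonzero constant. Multiplying \eqref{linear} by $z_i$ and summing over $T$, we thus find constants $c_j$ such that
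\[
h_1h_2h_3\sum_{j=1}^k\frac{c_j}{h_j}=1.
\]
In terms of the pairwise nonproportional linear forms $\ell_j(x,y)=x+\kappa_jy$, this reads
\[
Q_T(u,v)=1,\qquad\text{where}\quad Q_T=\Big(\prod_{i\in T}\ell_i\Big)\sum_{j=1}^k\frac{c_j}{\ell_j}.
\]
The rational function $Q_T$ is homogeneous of degree two, so it is determined by the relation $Q_T(1,v/u)=u^{-2}$ near $s=0$. Hence $Q=Q_T$ does not depend on $T$. Its reduced denominator divides $\prod_{j\notin T}\ell_j$ for every $T$, and every index belongs to some $T$. So $Q$ is a polynomial, that is, a quadratic form.

Let $\beta$ be the symmetric bilinear form of $Q$, and let $\gamma=(u,v)$, so that $\gamma''=q\gamma$. Differentiating $\beta(\gamma,\gamma)=1$ three times gives, in turn,
\[
\beta(\gamma,\gamma')=0,\qquad \beta(\gamma',\gamma')=-q,\qquad q'=-2q\,\beta(\gamma,\gamma')=0.
\]
(This is Newton's observation that motion on a conic, under a force directed to its center, obeys a linear force law.)

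\medskip
\noindent\emph{Step 2: the complex zeros of the $h_j$.} Since $(qh_ih_j-h_i'h_j')'=q'h_ih_j=0$, the $L_{ij}$ are constants. Moreover, each $h_j$ extends to an entire function of $s\in\mathbb C$. By \eqref{wronski}, these functions have only simple zeros, and no two of them have a zero in common.

The equations \eqref{system} with $i=1,2$ form a linear system for $f'$ and $f''$, whose determinant is a nonzero constant by \eqref{wronski}. Solving it, we see that both $f'$ and $f''$ extend to meromorphic functions on $\mathbb C$ with at most simple poles. By the identity theorem, the second extension is the derivative of the first, and \eqref{system} holds on $\mathbb C$ for all $i$. A pole of $f'$ would be a double pole of $f''$. So $f'$ is entire, and therefore so is $\sum_jL_{ij}/h_j$ for every $i$.

If $h_j$ has a complex zero, it follows that $L_{ij}=0$ for all $i$. By symmetry, the $j$th equation in \eqref{system} becomes $f''h_j-f'h_j'=0$, so $f'=ch_j$ for a constant $c$, and $c\neq0$ because $p$ is regular. By \eqref{wronski}, this can happen for at most one $j$.

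If $h_j$ has no complex zero, then $h_j=e^{\kappa_js}$ and $\kappa_j^2=q$. Indeed, $h_j=1+\kappa_js$ when $q=0$, while for $q=\omega^2\neq0$ a solution $C_1e^{\omega s}+C_2e^{-\omega s}$ has complex zeros unless $C_1C_2=0$. This can happen for at most two $j$.

Since $k\geq3$, the only possibility, after relabeling, is that $k=3$, $h_1=e^{\kappa_1s}$ and $h_2=e^{-\kappa_1s}$ with $\kappa_1\neq0$, $f'=ch_3$ and $L_{13}=0$. The first equation in \eqref{system} is then
\[
r_1c\,(\kappa_3-\kappa_1)=L_{11}e^{-\kappa_1s}+L_{12}e^{\kappa_1s}.
\]
The left-hand side is a nonzero constant, which contradicts the linear independence of $1$, $e^{-\kappa_1s}$ and $e^{\kappa_1s}$.
\end{proof}

\subsection{The eigenvalue bound and the Einstein fibers}

\begin{proof}[{\bf Proof of Theorem \ref{thmA}}]
On $U$, the Ricci eigenvalues are $\lambda_0=\lambda-f''$, in the direction of $\nu$, and the pairwise distinct functions $\lambda_1,\dots,\lambda_k$ on $\nu^\perp$, with multiplicities $r_1,\dots,r_k$. By Proposition \ref{bound}, $k\leq2$. The number and multiplicities of all the eigenvalues are locally constant away from the boundaries of the closed sets $\{\lambda_0=\lambda_i\}$, and these boundaries are closed and nowhere dense in $U$.

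The set of points of $M$ with at least four distinct Ricci eigenvalues is open, by continuity of the eigenvalues, and we have just seen that it contains no regular point. On this open set we thus have $\nabla f=0$, and hence $\Ric=\lambda g$. So it is empty.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thmB}}]
By Proposition \ref{bound} and Lemma \ref{parallel}, $S$ is parallel. After shrinking $\Sigma$, the de Rham theorem makes $(\Sigma,g_0)$ a Riemannian product of $k\leq2$ factors $(N_i,g_{N_i})$ tangent to the $D_i$. By Lemma \ref{metric},
\[
g=\mathrm ds^2+\sum_{i=1}^kh_i(s)^2g_{N_i}.
\]
For a unit vector $e\in D_i$ we now have $K_i(e)=\Ric_{N_i}(e,e)$, and $K_j(e)=0$ for $j\neq i$. The other terms of \eqref{main} depend neither on $e$ nor on $x$. Hence $\Ric_{N_i}=\mu_ig_{N_i}$ for a constant $\mu_i$.
\end{proof}

We close this section with the example announced in Remark \ref{wording}.

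\begin{example}\label{crossing}
On $\mathbb R\times\mathbb R^{n-1}$, let $g=\mathrm ds^2+h^2g_{\mathbb R^{n-1}}$ with $h=e^{s^3}$. This metric is conformally flat, so its Weyl tensor is harmonic. Its Ricci eigenvalues along $\partial_s$ and along the fiber are, respectively,
\[
\lambda_0=-(n-1)(6s+9s^4),\qquad \lambda_1=-6s-9(n-1)s^4.
\]
Define $f$ and $\lambda$ by
\[
f'=e^{s^3}\Big(1+6(n-2)\int_0^ste^{-t^3}\,\mathrm dt\Big),\qquad \lambda=\lambda_0+f''.
\]
Then $f''-f'h'/h=6(n-2)s=\lambda_1-\lambda_0$, so \eqref{soliton} holds. Every point is regular, since $f'>0$. However, the Ricci tensor has one eigenvalue where $s=0$ and two where $s\neq0$.
\end{example}

\section{The case of exactly two Ricci eigenvalues}\label{two}

In the product given by Theorem \ref{thmB}, equation \eqref{main} takes the form
\begin{equation}\label{fibers}
f''-f'\xi_i=\frac{\mu_i}{h_i^2}+\sum_{j=1}^k(r_j-\delta_{ij})(q-\xi_i\xi_j),\qquad\text{with }\ \xi_i'=q-\xi_i^2.
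\end{equation}

\begin{proof}[{\bf Proof of Theorem \ref{thmC}}]
If $k=1$, put $h=h_1$ and $\mu=\mu_1$. Then $q=h''/h$, and \eqref{fibers} and \eqref{curv} give \eqref{onefiber}.

Let $k=2$. The interval $I$ is the disjoint union of the closed sets $\{\lambda_0=\lambda_1\}$ and $\{\lambda_0=\lambda_2\}$, so we may assume that $\lambda_0=\lambda_1$ on $I$. Set
\[
a=\xi_1,\qquad b=\xi_2,\qquad w=q-ab,\qquad G=\frac{f'}{n-1}>0,\qquad \theta=\frac{r_2}{n-2}>0.
\]
Then $a-b$ has no zeros, and
\[
G'=aG,\qquad (a-b)'=-(a+b)(a-b),\qquad w'=q'-(a+b)w.
\]
The equations \eqref{fibers} read
\[
0=\frac{\mu_1}{h_1^2}+(r_1-1)(q-a^2)+r_2w,\qquad (n-1)(a-b)G=\frac{\mu_2}{h_2^2}+(r_2-1)(q-b^2)+r_1w.
\]
The operator $\frac{\mathrm d}{\mathrm ds}+2\xi_i$ annihilates $\mu_i/h_i^2$ and sends $q-\xi_i^2$ to $q'$. Applying it to the $i$th equation, we get
\[
0=(n-2)q'+r_2(a-b)w,\qquad (n-1)(a-b)bG=(n-2)q'-r_1(a-b)w.
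\]
Hence $w=-bG$ and $q'=\theta(a-b)bG$. Differentiating $w=-bG$ and dividing by $G$ now gives
\begin{equation}\label{qformula}
q=-2ab-\theta b(a-b).
\end{equation}

Suppose that $b\neq0$ on some interval. There $G=-w/b=3a+\theta(a-b)$, and by \eqref{qformula} the equation $G'=aG$ becomes
\begin{equation}\label{quadratic}
3a(a+b)+\theta(a-b)(a+2b)=0.
\end{equation}
So $a/b$ is a root of a fixed quadratic polynomial, and is therefore constant. Thus $0=a'b-ab'=(b-a)(q+ab)$, that is, $q=-ab$. By \eqref{qformula}, $\theta(a-b)=-a$, and in particular $a\neq0$. Now \eqref{quadratic} reduces to $a(2a+b)=0$. So $b=-2a$ and $3\theta=-1$, a contradiction.

Consequently $b\equiv0$, so $h_2\equiv1$ and $q\equiv0$. The neighborhood is the Riemannian product of $B=I\times_{h_1}N_1$ and $N=N_2$, and $f$ is a function on $B$. By \eqref{curv}, $\lambda_1=\lambda_0=0$, so $B$ is Ricci-flat and $\nabla_B^2f=\lambda g_B$. Finally, \eqref{eigen} gives $\lambda=\lambda_2=\mu_2$, and this constant is nonzero because $\lambda_2\neq\lambda_1$.
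\end{proof}

\begin{remark}
In the first case, \cite{BHS} describes $\lambda$ by a differential equation, valid where $h'\neq0$. To recover it, note that \eqref{onefiber} implies $\lambda=f'h'/h+\mu/h^2-h''/h-(n-2)(h'/h)^2$, multiply by $h/h'$ and differentiate.
\end{remark}

\end{document}
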